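\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\PP}{\mathbb P}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathbf p}
\newcommand{\Mb}{\overline{\mathcal M}}
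\newcommand{\Jb}{\overline{\mathcal J}_{\mu,g}}

\title[The skeleton of Esteves' universal Jacobian]{The Abel map and the skeleton of Esteves' universal Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Abreu and Pacini that the skeleton of Esteves' compactified universal Jacobian is the compactified universal tropical Jacobian. An Abel map of large degree covers the Jacobian smoothly by an open substack of $\Mb_{g,n+1}$, with fibers that are connected up to the action of $S_n$. It follows that both sides of the theorem are the quotient by $S_n$ of the same subcomplex of $\ol M^{\trop}_{g,n+1}$. The proof needs neither the deformation theory of sheaves nor an analysis of the strata of the Jacobian.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{History and motivation}

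Building on work of Thuillier \cite{T}, Abramovich, Caporaso and Payne \cite{ACP} attached a skeleton to any toroidal Deligne--Mumford stack, and showed that the skeleton of the moduli stack of stable curves is the moduli space of extended tropical curves. Abreu and Pacini \cite{AP} obtained the corresponding statement for Jacobians. They work with the stack $\Jb$ of quasistable torsion-free rank-$1$ sheaves on stable pointed curves, which comes from the work of Esteves \cite{Es} and Melo \cite{Me}. They construct a tropical counterpart $\ol J^{\trop}_{\mu,g}$, and their main result \cite[Theorem 6.9]{AP} identifies it with the skeleton of $\Jb$.

Their proof examines the boundary of $\Jb$ in three steps. First, the local rings are obtained from the deformation theory of Casalaina-Martin, Kass and Viviani \cite{CKV}, by comparison with the compactification of Caporaso and Pandharipande. Second, each stratum is presented as a quotient stack, which gives its irreducibility and its monodromy. Third, the incidences between strata are found by passing to line bundles on semistable curves and applying results of Caporaso and Christ \cite{CC}. Later, Melo, Molcho, Ulirsch and Viviani \cite{MMUV} extended the theorem to the stack of all admissible line bundles on quasi-stable curves, and to logarithmic geometry. They too describe the toroidal stratification of the Jacobian, together with its category of strata.

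The aim of this paper is to replace these three steps by one classical construction, the Abel map. Its ingredients have appeared before. Altman and Kleiman \cite{AK} showed that Abel maps of large degree are projective bundles for integral curves, and we use their method. Melo, Rapagnetta and Viviani \cite[Section 2]{MRV} used twisted Abel maps to transfer local properties from Hilbert schemes to compactified Jacobians of reducible curves. M\"oller, Ulirsch and Werner \cite{MUW} computed the skeleton of a moduli space of effective divisors, which they realize as a symmetric quotient of a space of weighted pointed curves. The description of a skeleton by connected components is that of Chan, Galatius and Payne \cite{CGP}. What is added here is the observation that one Abel map, restricted to reduced subschemes, determines the whole skeleton of $\Jb$.

\subsection{The results}

Let $k$ be an algebraically closed field of any characteristic, with the trivial valuation. Fix $g\ge1$ and any universal genus-$g$ polarization $\mu$ of degree $d$. Let $\pi\colon\Jb\to\Mb_{g,1}$ be the forgetful map. We write $\ol\Sigma$ for skeleta, $\p$ for the retractions onto them, and $\trop$ for the tropicalization maps.

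\begin{Thm*}[\ref{thm:main}]
There is an isomorphism $\Phi_{\Jb}\colon\ol\Sigma(\Jb)\to\ol J^{\trop}_{\mu,g}$ of extended generalized cone complexes which makes the following diagram commute.
\begin{equation}\label{eq:diagram}
\begin{gathered}
\xymatrix@C=3.5pc{
\Jb^{\an}\ar@/^2pc/[rr]^{\trop_{\Jb}}\ar[d]_{\pi^{\an}}\ar[r]^-{\p_{\Jb}}
&\ol\Sigma(\Jb)\ar[r]^-{\Phi_{\Jb}}\ar[d]_{\ol\Sigma(\pi)}
&\ol J^{\trop}_{\mu,g}\ar[d]^{\pi^{\trop}}\\
\Mb_{g,1}^{\an}\ar@/_2pc/[rr]_{\trop_{\Mb_{g,1}}}\ar[r]^-{\p_{\Mb_{g,1}}}
&\ol\Sigma(\Mb_{g,1})\ar[r]^-{\Phi_{\Mb_{g,1}}}
&\ol M^{\trop}_{g,1}
}
\end{gathered}
\end{equation}
\end{Thm*}

The idea is as follows. For a fixed large $m$, every quasistable sheaf on a stable pointed curve $(X,p_0)$ has the form $\omega_X(p_0)^{\otimes m}\otimes\I_Q$. Here $Q$ is a set of $n=m(2g-1)-d$ distinct points, some of which may be nodes. If we order $Q$ and insert a rational curve at each node in $Q$, we get a stable $(n+1)$-pointed curve. These curves form an open substack $\cU\subset\Mb_{g,n+1}$, and $[\cU/S_n]$ is open in a projective bundle over $\Jb$. Hence $\ol\Sigma(\Jb)=\ol\Sigma(\cU)/S_n$. On the tropical side, an effective divisor on a graph is the same thing as an unordered set of legs, so this quotient is also $\ol J^{\trop}_{\mu,g}$.

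We take as known what is needed to state the theorem: the construction of the proper stack $\Jb$, and the construction and functoriality of skeleta. Beyond this we use standard facts on moduli of stable curves \cite{DM,Kn}, relative duality, and a degree bound for very ampleness. From \cite{AP} we take only definitions. In particular, the purely tropical Theorems 5.6 and 5.14 of that paper are neither used nor reproved.

Section \ref{sec:graphs} recalls the language of graphs, cone complexes and skeleta. In Section \ref{sec:tropJ} we write $\ol J^{\trop}_{\mu,g}$ as a quotient by $S_n$. In Section \ref{sec:skeleton} we study the Abel map and deduce the theorem.

\section{Graphs, cone complexes and skeleta}\label{sec:graphs}

This section contains only known material.

\subsection{Graphs}

Graphs are finite and connected, and carry a weight function $w$ on the vertices and legs numbered from $0$. The vertex carrying leg $0$ is called $v_0$. An edge consists of two half-edges, so an automorphism may reverse a loop. For a vertex $v$ we put
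\[
\kappa(v):=2w(v)-2+\val(v)+\#\{\text{legs at }v\},
\]
where loops count twice in the valence $\val(v)$. A graph is \emph{stable} if $\kappa>0$. For a graph of genus $g$ with $l$ legs, the values of $\kappa$ add up to $2g-2+l$.

A \emph{specialization} is a contraction of edges followed by an isomorphism, where each new vertex is weighted by the genus of its preimage. A function on vertices is pushed forward by summing over preimages. The pushforward of $\kappa$ is $\kappa$.

\subsection{Tropical moduli spaces}

Put $[r]:=\{1,\dots,r\}$ for $r\ge0$. A \emph{symmetric $\Delta$-complex} $\mathsf X$ is a contravariant functor $[r]\mapsto\mathsf X_r$ from these sets and the injections between them to sets (see \cite{CGP}, where the index is shifted by one). Ours will have finitely many elements in total.

Take a copy of $[0,\infty]^r$ for each $c\in\mathsf X_r$. For each injection $j\colon[s]\to[r]$, map the cone of $j^*c$ onto a face of the cone of $c$, extending coordinates by zero along $j$. The colimit $\ol C(\mathsf X)$ of this diagram is an extended generalized cone complex in the sense of \cite[Section 2]{ACP}. An isomorphism $\mathsf X\cong\mathsf X'$ identifies the two diagrams, so it gives an isomorphism $\ol C(\mathsf X)\cong\ol C(\mathsf X')$.

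For example, let $(\mathsf M_{g,l})_r$ be the set of isomorphism classes of stable genus-$g$ graphs with $l$ legs whose edges are numbered bijectively by $[r]$. Let $j^*$ contract the edges outside the image of $j$. Then $\ol C(\mathsf M_{g,l})$ is the colimit of the cones $[0,\infty]^{E(\Gamma)}$ over all specializations of stable graphs, automorphisms included. This is the moduli space $\ol M^{\trop}_{g,l}$.

\subsection{Skeleta}

Let $\Y$ be a smooth separated Deligne--Mumford stack of finite type over $k$, with a normal crossings divisor $\partial\Y$. Let $\Y_r$ be the stack of points of $\Y$ equipped with an ordered $r$-tuple of distinct local branches of $\partial\Y$ through them. Thus $\Y_0=\Y$, the stack $\Y_1$ is the normalization of $\partial\Y$, and $\Y_r$ is the complement of the diagonals in the $r$-th fiber power of $\Y_1$ over $\Y$. Each $\Y_r$ is smooth, and its formation commutes with smooth base change. The sets of connected components
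\[
\Delta(\Y)_r:=\pi_0(\Y_r)
\]
form a symmetric $\Delta$-complex, and the skeleton of $\Y$ is
\begin{equation}\label{eq:skeleton}
\ol\Sigma(\Y)=\ol C(\Delta(\Y)).
\end{equation}
Indeed, for a scheme with a simple normal crossings divisor, the right side is the usual extended cone complex. In general, let $V\to\Y$ be an \'etale cover by such a scheme. Then $\ol\Sigma(\Y)$ is defined in \cite[Section 6.1]{ACP} as the coequalizer of $\ol\Sigma(V\times_\Y V)\rightrightarrows\ol\Sigma(V)$. Likewise $\pi_0(\Y_r)$ is the coequalizer of $\pi_0((V\times_\Y V)_r)\rightrightarrows\pi_0(V_r)$, because $V_r\to\Y_r$ is an \'etale cover. Since $\ol C$ commutes with coequalizers, \eqref{eq:skeleton} follows.

Now let $\Y$ be proper. A point of $\Y^{\an}$ is represented by a morphism $\psi\colon\Spec R\to\Y$, where $R$ is the valuation ring of a complete algebraically closed valued extension of $k$. Write $\ord\colon R\to[0,\infty]$ for the valuation. Let $f_1,\dots,f_r$ be equations of all the branches of $\partial\Y$ at the image of the closed point, and let $c\in\pi_0(\Y_r)$ be the component which they determine. The retraction onto the skeleton is given by
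\begin{equation}\label{eq:retraction}
\p_\Y(\psi)=(\ord\psi^\#f_1,\dots,\ord\psi^\#f_r)\quad\text{in the cone of }c.
\end{equation}
If $h\colon\Y\to\Y'$ is a toroidal morphism of such stacks, then $h^{\an}$ restricts to a morphism $\ol\Sigma(h)$ of skeleta, and $\p_{\Y'}\circ h^{\an}=\ol\Sigma(h)\circ\p_\Y$ \cite[Proposition 6.1.8]{ACP}.

For $\Y=\Mb_{g,l}$, the branches of the boundary at a curve correspond to its nodes. If a node has local equation $xy=t$, then the \emph{smoothing parameter} $t$ is an equation of the branch. The next lemma is the theorem of \cite{ACP} in the form used in \cite{CGP}. We include the short proof.

\begin{Lem}\label{lem:curves}
There is an isomorphism $\Delta(\Mb_{g,l})\cong\mathsf M_{g,l}$, compatible with permutations of the markings.
\end{Lem}

\begin{proof}
A point of $(\Mb_{g,l})_r$ is a stable curve with $r$ ordered distinct nodes. Contracting all the other edges of its dual graph gives some $G\in(\mathsf M_{g,l})_r$. This graph records the connected components of the normalization along the $r$ nodes, so it is locally constant. The locus with a given $G$ is the image of the clutching map from a product of moduli stacks of stable curves, one for each vertex of $G$. These stacks are irreducible \cite{DM,Kn}, so the locus is one connected component. The resulting bijections commute with forgetting or renumbering nodes, and with permuting markings.
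\end{proof}

The map $\trop_{\Mb_{g,l}}$ sends a stable curve over $R$ to the dual graph of its closed fiber, with the valuations of the smoothing parameters as edge lengths. By \eqref{eq:retraction}, the isomorphism $\Phi_{\Mb_{g,l}}$ induced by Lemma \ref{lem:curves} satisfies
\begin{equation}\label{eq:bottom}
\Phi_{\Mb_{g,l}}\circ\p_{\Mb_{g,l}}=\trop_{\Mb_{g,l}}.
\end{equation}
As $\p_{\Mb_{g,l}}$ is surjective, it is the isomorphism of \cite{ACP}.

\section{The universal tropical Jacobian}\label{sec:tropJ}

We recall the definition of $\ol J^{\trop}_{\mu,g}$ from \cite{AP}, and then trade divisors for legs.

\subsection{Quasistability on graphs}

Let $\Gamma$ be a stable genus-$g$ graph with one leg. For $\E\subset E(\Gamma)$, let $\Gamma^\E$ be the graph in which every edge of $\E$ is cut into two halves by a new \emph{exceptional} vertex of weight $0$. The exceptional vertices are those where $\kappa=0$, so $\Gamma^\E$ determines $(\Gamma,\E)$. A \emph{pseudo-divisor} of degree $d$ is a pair $(\E,D)$, where $D\colon V(\Gamma^\E)\to\mathbb Z$ has sum $d$ and value $-1$ at each exceptional vertex.

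The \emph{universal polarization} $\mu$ assigns to each $\Gamma$ a function $V(\Gamma)\to\mathbb R$ with sum $d$, compatibly with pushforward along specializations. We extend it by zero to exceptional vertices. The triple $(\Gamma,\E,D)$ is \emph{quasistable} if
\begin{equation}\label{eq:qs}
\sum_{v\in V}\bigl(D(v)-\mu(v)\bigr)+\frac{\delta_V}{2}\ge0
\qquad\text{for all }V\subsetneq V(\Gamma^\E),
\end{equation}
with strict inequality when $v_0\in V$. Here $\delta_V$ is the number of edges joining $V$ to its complement. There are finitely many quasistable triples up to isomorphism, because \eqref{eq:qs} bounds the values of $D$ from below and their sum is fixed.

Contracting a set of edges of $\Gamma^\E$ gives a graph of the form $\Gamma'^{\E'}$. Namely, $\Gamma'$ is obtained from $\Gamma$ by contracting the edges that are collapsed entirely, and $\E'$ consists of the edges of $\E$ that keep both halves. If $D'$ is the pushforward of $D$, we say that $(\Gamma,\E,D)$ \emph{specializes} to $(\Gamma',\E',D')$. Specialization preserves quasistability, since the left side of \eqref{eq:qs} takes the same value on a set of vertices and on its preimage.

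\begin{Def}
The \emph{compactified universal tropical Jacobian} $\ol J^{\trop}_{\mu,g}$ is the colimit of the cones $[0,\infty]^{E(\Gamma^\E)}$ over all quasistable triples and their specializations, automorphisms included. The map $\pi^{\trop}\colon\ol J^{\trop}_{\mu,g}\to\ol M^{\trop}_{g,1}$ forgets $D$ and adds the lengths of the two halves of each edge of $\E$.
\end{Def}

As in the case of curves, $\ol J^{\trop}_{\mu,g}=\ol C(\mathsf J)$, where $\mathsf J_r$ is the set of isomorphism classes of quasistable triples equipped with a bijection $[r]\to E(\Gamma^\E)$.

\subsection{Divisors as legs}

Fix an integer $m\ge1$ such that $m\ge D(v)+2g+1$ for every quasistable triple and every $v\in V(\Gamma)$. Put $n:=m(2g-1)-d$. For a quasistable triple, the function $N_D:=m\kappa-D$ on $V(\Gamma^\E)$ has sum $n$, and
\begin{equation}\label{eq:N}
N_D(v)\ge2g+1\ \text{ if }v\in V(\Gamma),\qquad N_D(v)=1\ \text{ if $v$ is exceptional}.
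\end{equation}

\begin{Def}
A graph with legs $0,\dots,n$ is \emph{admissible} if it is obtained from a quasistable triple $(\Gamma,\E,D)$ by attaching $N_D(v)$ of the legs $1,\dots,n$ to each vertex $v$ of $\Gamma^\E$.
\end{Def}

\begin{Prop}\label{prop:legs}
The admissible graphs form a subcomplex $\mathsf U\subset\mathsf M_{g,n+1}$. It is preserved by the group $S_n$ of permutations of the legs $1,\dots,n$, and $\mathsf U/S_n\cong\mathsf J$.
\end{Prop}

\begin{proof}
Admissible graphs are stable by \eqref{eq:N}. An admissible graph determines its triple: deleting the legs $1,\dots,n$ gives $\Gamma^\E$, and counting them gives $N_D$, hence $D$. Two ways of attaching legs to the same triple differ by a permutation. Finally, these operations commute with contraction of edges, because $\kappa$ pushes forward to $\kappa$, and contraction preserves quasistability.
\end{proof}

\section{The skeleton of Esteves' universal Jacobian}\label{sec:skeleton}

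We now carry out the same construction for sheaves on curves.

\subsection{Esteves' universal compactified Jacobian}

Let $(X,p_0)$ be a stable pointed curve of genus $g$ over an algebraically closed extension of $k$, with dual graph $\Gamma$. Let $I$ be a torsion-free rank-$1$ sheaf on $X$ of degree $\chi(I)-\chi(\cO_X)=d$. Let $\E$ be the set of nodes where $I$ is not invertible, and let $\nu\colon X'\to X$ be the normalization at these nodes. Then $I=\nu_*L$ for a unique line bundle $L$ on $X'$. For $v\in V(\Gamma)$, let $D(v)$ be the degree of $L(\nu^{-1}\E)$ on the component $v$ of $X'$, and put $D=-1$ on exceptional vertices. This is a pseudo-divisor of degree $d$. We call $(\Gamma,\E,D)$ the \emph{type} of $I$, and we say that $I$ is \emph{quasistable} if its type is.

Quasistable sheaves are simple, and they are parametrized by a proper Deligne--Mumford stack $\Jb$, representable over $\Mb_{g,1}$; see \cite{Es}, \cite[Theorems A and B]{Me} and \cite[Section 4]{KP}. The lifts to $\Jb$ of a family of stable pointed curves $f\colon\X\to S$ are the $S$-flat coherent sheaves on $\X$ with quasistable fibers, up to isomorphism and twisting by line bundles from $S$. The boundary $\partial\Jb$ is the locus where the curve is singular.

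\subsection{The Abel map}

Let $\cU\subset\Mb_{g,n+1}$ be the locus of curves with admissible dual graph. It is open, since admissibility is preserved by contraction. We give it the boundary induced from $\Mb_{g,n+1}$.

To map $\cU$ to $\Jb$, consider the stack $\cP$ of tuples $(X,p_0,q_1,\dots,q_n)$, where $(X,p_0)$ is stable of genus $g$ and $p_0,q_1,\dots,q_n$ are distinct points of $X$. The $q_i$ are allowed to be nodes. Thus $\cP$ is open in the $n$-th fiber power of the universal curve over $\Mb_{g,1}$.

\begin{Lem}\label{lem:knudsen}
There is an $S_n$-equivariant open immersion $\cP\subset\Mb_{g,n+1}$ over $\Mb_{g,1}$. It sends a tuple to the curve $\wt X$ in which each $q_i$ that is a node is replaced by a copy of $\PP^1$ carrying the $i$-th marking.

Suppose that, in a family, $q_i$ passes through a node $xy=t$ and has coordinates $(a,b)$. Then the new node on the branch with coordinate $x$ has smoothing parameter $a$, and the other new node has smoothing parameter $b$.
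\end{Lem}

\begin{proof}
Knudsen's stabilization \cite[Section 2]{Kn} identifies the universal curve over $\Mb_{g,l}$ with $\Mb_{g,l+1}$. It changes a family only at the points where the new section meets a node or an earlier section. Apply it to $q_1,\dots,q_n$ in turn. At the $i$-th step, $q_i$ ranges over the complement of $p_0,q_1,\dots,q_{i-1}$ in $X$, which is an open subset of the curve built so far. So each step is an open immersion. The modifications take place along disjoint sections, so the result does not depend on their order.

Near a node $xy=t=ab$, the stabilization is the projectivization of the dual of the ideal $(x-a,y-b)$. It is cut out in the product of the family with $\PP^1$ by $xz_0=az_1$ and $yz_1=bz_0$, and the marking lies at $z_0=z_1$. Its two charts are $xz_0=a$ and $yz_1=b$.
\end{proof}

Every curve with admissible dual graph has the form $\wt X$, by \eqref{eq:N}. Hence $\cU\subset\cP$.

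Let $H:=\omega_X(p_0)^{\otimes m}$; we use the same letter in families. It has degree $m\kappa(v)$ on the component $v$ of $X$. For a geometric point of $\cP$, put $Q=\{q_1,\dots,q_n\}$ and let $\nu$ be the normalization at the set $\E$ of nodes in $Q$. The ideal sheaf of $Q$ is $\I_Q=\nu_*\cO_{X'}(-\nu^{-1}Q)$, so
\begin{equation}\label{eq:ideal}
H\otimes\I_Q=\nu_*\bigl(\nu^*H(-\nu^{-1}Q)\bigr).
\end{equation}
If $(\Gamma,\E,D)$ is the type of this sheaf, it follows that $\wt X$ has dual graph $\Gamma^\E$, with $m\kappa(v)-D(v)$ of the legs $1,\dots,n$ at each vertex $v$. So $\cU$ is exactly the locus in $\cP$ where $H\otimes\I_Q$ is quasistable. In a family, $Q$ is flat over the base, so $\I_Q$ is flat and commutes with base change. We obtain the $S_n$-invariant \emph{Abel map}
\[
\alpha\colon\cU\to\Jb,\qquad(X,p_0,q_1,\dots,q_n)\mapsto(X,p_0,H\otimes\I_Q).
\]

\begin{Prop}\label{prop:abel}
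The map $\alpha$ is representable, smooth and surjective. The group $S_n$ acts transitively on the set of connected components of each geometric fiber.
\end{Prop}

\begin{proof}
Let $I=\nu_*L$ be a quasistable sheaf of type $(\Gamma,\E,D)$ on $X$. The line bundle
\[
M:=\nu^*H\otimes L^{-1}(-\nu^{-1}\E)
\]
has degree $N_D(v)\ge2g+1$ on each component $v$ of $X'$. A line bundle on a nodal curve is very ample if its degree on every subcurve $B$ is at least $2p_a(B)+1$ \cite[Theorem 1.1]{CFHR}. Here $p_a(B)\le g$, so $M$ is very ample. By Bertini's theorem, $M\cong\cO_{X'}(Z)$ for a reduced set $Z$ of smooth points avoiding $p_0$ and $\nu^{-1}\E$. Put $Q=\nu(Z)\cup\E$. This set has $n$ points, and $H\otimes\I_Q\cong I$ by \eqref{eq:ideal}. Hence $\alpha$ is surjective. Moreover
\begin{equation}\label{eq:vanishing}
H^0(X,I\otimes H^{-1}\otimes\omega_X)=H^0(X',\omega_{X'}\otimes M^{-1})=0,
\end{equation}
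since $\omega_{X'}$ has degree at most $\kappa(v)\le2g-1$ on the component $v$.

Now let $S\to\Jb$ be a morphism from a Noetherian scheme, given by a family $f\colon\X\to S$ and a sheaf $\I$. By \eqref{eq:vanishing}, the sheaf $F:=R^1f_*(\I\otimes H^{-1}\otimes\omega_f)$ is locally free, and it commutes with base change. For any $S'\to S$ and any line bundle $\cL$ on $S'$, relative duality \cite{Kl} gives
\[
\Hom(\I_{S'},H\otimes f^*\cL)=\Hom(F_{S'},\cL),
\]
compatibly with base change. So the projective bundle $\PP(F)\to S$ parametrizes the isomorphism classes of pairs $(\cL,\phi)$, where $\phi\colon\I_{S'}\to H\otimes f^*\cL$ is nonzero on every fiber.

On a fiber, $\phi$ is injective if and only if its cokernel has finite support, which is an open condition. Over the locus where this holds, $\phi$ is injective with flat cokernel. Its image is then $H\otimes f^*\cL\otimes\I_Q$, for a subscheme $Q$ that is finite and flat of degree $n$ over the base. Let $\PP^\circ\subset\PP(F)$ be the open subset where, in addition, $Q$ is \'etale over the base and disjoint from $p_0$. The subscheme $Q$ determines $(\cL,\phi)$ up to isomorphism, because the endomorphisms of a flat family of simple sheaves are the functions on the base \cite[Section 5]{AK}.

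It follows that a point of $\cU\times_{\Jb}S$ is a point of $\PP^\circ$ together with an ordering of $Q$. In other words, $\cU\times_{\Jb}S$ is an $S_n$-torsor over $\PP^\circ$. The map $\PP^\circ\to S$ is smooth, and its geometric fibers are nonempty open subsets of projective spaces, hence connected. This proves the remaining claims.
\end{proof}

\subsection{Local coordinates}

Let $(A,\m)$ be a complete Noetherian local $k$-algebra with separably closed residue field. Consider a morphism $\Spec A\to\Jb$, given by a family $\X$ and a sheaf $\I$ whose closed fiber has type $(\Gamma,\E,D)$.

\begin{Def}
A system of \emph{edge parameters} assigns an element of $\m$ to each edge of $\Gamma^\E$, as follows. Write the completed local ring of $\X$ at the node $e$ as $A[[x,y]]/(xy-T_e)$. If $e\notin\E$, its parameter is $T_e$. If $e\in\E$, choose $X_e,Y_e\in\m$ with $X_eY_e=T_e$ such that the completed stalk of $\I$ is isomorphic to the ideal $(x-X_e,y-Y_e)$. The half of $e$ on the side of the branch with coordinate $x$ has parameter $X_e$, and the other half has parameter $Y_e$.
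\end{Def}

When $A$ is a completed local ring of $\Jb$, these are the variables $T_e,X_e,Y_e$ which \cite[Section 6.2]{AP} takes from \cite{CKV}. We get their properties from the Abel map instead.

\begin{Lem}\label{lem:parameters}
The morphism $\Spec A\to\Jb$ lifts to $\cU$, and edge parameters exist. For any lift, any system of edge parameters agrees up to units with the smoothing parameters of the corresponding nodes of the $(n+1)$-pointed curve.
\end{Lem}

\begin{proof}
A lift exists because $\alpha$ is smooth and surjective and $A$ is strictly henselian. Fix a lift and a node $e\in\E$ with coordinates $x,y$. Put $O=A[[x,y]]/(xy-T_e)$, and let $(a,b)$ be the coordinates of the section $q_i$ through $e$. The completed stalk of $\I$ is isomorphic to $(x-a,y-b)$, which proves existence. By Lemma \ref{lem:knudsen}, it remains to prove the following: if $a',b'\in\m$ satisfy $a'b'=T_e$ and
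\[
\theta\colon(x-a,y-b)\to(x-a',y-b')
\]
is an isomorphism of $O$-modules, then $aA=a'A$ and $bA=b'A$.

From $y(x-a)=-a(y-b)$ we get $y\,\theta(x-a)\in aO$. In the ring $O/aO=(A/aA)[[x,y]]/(xy)$ the annihilator of $y$ is generated by $x$. Hence
\[
\theta(x-a)=x\lambda+a\rho\qquad\text{for some }\lambda,\rho\in O.
\]
The quotients of $O$ by the two ideals are flat over $A$, so modulo $\m$ the map $\theta$ becomes an automorphism of the maximal ideal $(x,y)$ of $O/\m O$. It sends the minimal generator $x$ to $x\lambda$, so $\lambda$ is a unit. Now evaluate at $(x,y)=(a',b')$, where $\theta(x-a)$ vanishes. We find $a'\in aA$. The other three inclusions follow by symmetry.
\end{proof}

\begin{Prop}\label{prop:toroidal}
The stack $\Jb$ is smooth, its boundary is a normal crossings divisor, and $\pi\colon\Jb\to\Mb_{g,1}$ is toroidal.
\end{Prop}

\begin{proof}
Smoothness descends from $\cU$ along $\alpha$. Let $u$ be a $k$-point of $\cU$, and let $A\to B$ be the map between the completed local rings at $\alpha(u)$ and $u$. The stack $\Mb_{g,1}$ has \'etale coordinates at $\pi(\alpha(u))$ consisting of smoothing parameters $T_e$, for $e\in E(\Gamma)$, and further functions $W_j$. Since $\cU$ is open in a fiber power of the universal curve, $B$ is the power series ring in the following variables: the $W_j$; the $T_e$ for $e\notin\E$; the two coordinates $a_e,b_e$ of the point $q_i$ at each $e\in\E$; and one coordinate for each remaining $q_i$.

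Choose edge parameters over $A$, with these $T_e$. They remain edge parameters over $B$, so by Lemma \ref{lem:parameters} the elements $X_e,Y_e$ are unit multiples of $a_e,b_e$ in $B$. Thus the edge parameters and the $W_j$ are linearly independent in $\m_B/\m_B^2$, and hence in $\m_A/\m_A^2$. So they are part of a system of coordinates of $A$. (By Artin approximation for the equations $X_eY_e=T_e$, such coordinates also exist on an \'etale neighborhood.) The equation $\prod_eT_e$ of the boundary is the product of the edge parameters. The map $\pi$ is monomial, being given by $T_e\mapsto X_eY_e$ for $e\in\E$, by $T_e\mapsto T_e$ for $e\notin\E$, and by $W_j\mapsto W_j$.
\end{proof}

\subsection{\texorpdfstring{The tropicalization of $\Jb$}{The tropicalization of the Jacobian}}

We recall the last map in the diagram from \cite[Definition 6.7]{AP}.

\begin{Def}\label{def:trop}
Let $\psi\colon\Spec R\to\Jb$ represent a point of $\Jb^{\an}$. Let $\xi$ be the image of the closed point, of type $(\Gamma,\E,D)$. Let $A$ be the completed strict local ring of $\Jb$ at $\xi$, so that $\psi$ induces $\psi^\#\colon A\to R$. Then $\trop_{\Jb}(\psi)$ is the point of the cone of $(\Gamma,\E,D)$ whose coordinates are the values of $\ord\circ\,\psi^\#$ on a system of edge parameters over $A$.
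\end{Def}

\begin{Thm}\label{thm:main}
There is an isomorphism $\Phi_{\Jb}\colon\ol\Sigma(\Jb)\to\ol J^{\trop}_{\mu,g}$ of extended generalized cone complexes which makes the diagram \eqref{eq:diagram} commute.
\end{Thm}

\begin{proof}
We first compute $\Delta(\cU)$. The stack $\cU_r$ is open in the smooth stack $(\Mb_{g,n+1})_r$, so its components correspond to those components of the latter that it meets. In the component indexed by a graph $G$ in Lemma \ref{lem:curves}, all dual graphs specialize to $G$, and $G$ itself occurs. So this component meets $\cU_r$ if and only if $G$ is admissible. Thus $\Delta(\cU)\cong\mathsf U$, equivariantly for $S_n$.

Next, $\alpha$ is smooth, and $\alpha^{-1}(\partial\Jb)=\partial\cU$ because $\wt X$ is singular exactly when $X$ is. Hence $\cU_r\to(\Jb)_r$ is a base change of $\alpha$. The images of the components of $\cU_r$ are connected open sets which cover $(\Jb)_r$. If two of these images meet, then by Proposition \ref{prop:abel} the two components lie in the same $S_n$-orbit, and so the images are equal. Therefore $\pi_0((\Jb)_r)=\pi_0(\cU_r)/S_n$, functorially in $[r]$. Together with Proposition \ref{prop:legs}, this gives
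\begin{equation}\label{eq:chain}
\Delta(\Jb)\;\cong\;\Delta(\cU)/S_n\;\cong\;\mathsf U/S_n\;\cong\;\mathsf J.
\end{equation}
Applying $\ol C$ and using \eqref{eq:skeleton}, we obtain the isomorphism $\Phi_{\Jb}$.

We turn to the diagram. Let $\psi$, $\xi$ and $A$ be as in Definition \ref{def:trop}. Lift $\Spec A\to\Jb$ to $\cU$, and let $u$ be the image of the closed point. Pullback by $\alpha$ matches the branches of the boundary at $\xi$ with those at $u$, and hence with the edges of $\Gamma^\E$. Number these edges. By construction, \eqref{eq:chain} sends the component determined by $\xi$ and its numbered branches to the numbered triple $(\Gamma,\E,D)$. The equation in $A$ of each branch is the pullback, along the lift, of an equation of the corresponding branch at $u$. So it is a smoothing parameter, and by Lemma \ref{lem:parameters} it is a unit multiple of the edge parameter. Now \eqref{eq:retraction} gives
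\[
\Phi_{\Jb}\circ\p_{\Jb}=\trop_{\Jb}.
\]
In particular, $\trop_{\Jb}$ is independent of all choices. The corresponding identity for the bottom row is \eqref{eq:bottom}.

The left square commutes because $\pi$ is toroidal (Proposition \ref{prop:toroidal}). Taking valuations in $T_e=X_eY_e$ gives $\pi^{\trop}\circ\trop_{\Jb}=\trop_{\Mb_{g,1}}\circ\pi^{\an}$. So the two paths around the right square agree after composition with $\p_{\Jb}$. Since $\p_{\Jb}$ is surjective, the right square commutes as well.
\end{proof}

\begin{Rem}
The facts about strata on which the proof in \cite{AP} rests can now be read off from \eqref{eq:chain}. Let $c$ be the component of $(\Jb)_r$ indexed by a numbered triple $(\Gamma,\E,D)$. The locus of sheaves of this type is the image of the dense open part of $c$ where there are exactly $r$ branches, so it is irreducible. Its closure is the image of $c$, which consists of the sheaves whose type specializes to $(\Gamma,\E,D)$. Its monodromy group is the stabilizer of $c$ in $S_r$, that is, the group of permutations of $E(\Gamma^\E)$ induced by automorphisms of the triple.
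\end{Rem}

\end{document}
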